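\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\kb}{\overline{k}}

\title{On $\A^1$-contractible surfaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic zero, the affine plane is the only smooth $\A^1$-contractible surface, by a theorem of Choudhury and Roy. Asok and {\O}stv{\ae}r asked whether this holds over every perfect field. We prove that it holds over every field, perfect or not. We first show that a smooth $\A^1$-connected variety of positive dimension is covered by a \emph{separable} family of affine lines. A localization sequence in $G$-theory then controls the curve at infinity, and a degree inequality valid in all characteristics rules out the purely inseparable forms of the plane. As an application, we identify the smooth affine $\A^1$-contractible schemes of relative dimension two over any regular ring of finite dimension.
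\end{abstract}

\section{Introduction}

We write $k$ for a field, $k_s$ for a separable closure and $\kb$ for an algebraic closure. The notation $R^{[n]}$ stands for a polynomial ring in $n$ variables over $R$. Smooth $k$-schemes are separated and of finite type, and they form the category $Sm_k$. A smooth scheme $X$ is \emph{$\A^1$-contractible} if $X\to\Spec k$ is an isomorphism in the $\A^1$-homotopy category of Morel and Voevodsky \cite{MV}. It is \emph{$\A^1$-connected} if the sheaf $\pi_0^{\A^1}(X)$ is a point.

Topological contractibility does not single out the plane among smooth complex surfaces, as Ramanujam's surface shows \cite{Ra}. From dimension three on, $\A^1$-contractibility does not single out affine space either. In characteristic zero this is shown by the Koras--Russell threefolds of the first kind \cite{DF}, and in positive characteristic by the threefolds of Asanuma and Gupta \cite{As,Gu}. In dimension one the affine line is the only smooth example. For surfaces, Choudhury and Roy \cite{CR} proved that there is no exotic example in characteristic zero. What remains is the following question of Asok and {\O}stv{\ae}r \cite[Introduction]{AO}. It is recorded as open in positive characteristic by Dubouloz, Madhavan Vijayalakshmi and {\O}stv{\ae}r \cite[Question 3.15]{DMO}.

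\medskip
\noindent{\bf Question 1.} Let $k$ be a perfect field. Is every smooth $\A^1$-contractible surface over $k$ isomorphic to $\A^2_k$?

\medskip
We answer it affirmatively, and we also remove the hypothesis on $k$.

\begin{thm}\label{main}
Let $k$ be any field. Every smooth $\A^1$-contractible surface over $k$ is isomorphic to $\A^2_k$.
\end{thm}

Imperfect fields cannot be avoided if one wants to understand families, since they occur as residue fields of the base. They also bring a new difficulty, because the plane has nontrivial forms over them.

Related arguments appear in Ghosh's treatment of $\A^1$-contractible curves and of Koras--Russell type varieties \cite{Gh}. There, contractibility is used in two ways. It produces a nonconstant family of affine lines \cite[Corollary 3.2]{Gh}. It is also carried by localization sequences to a curve lying in the complement of an open set, where counting components determines the geometry of that curve \cite[Section 2.2]{Gh}. Both steps have analogues here, one dimension higher, with the curve at infinity in place of the center of a birational extension.

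For surfaces, a nonconstant family of lines is not enough. Over an algebraically closed field, an $\A^1$-connected variety is dominated by images of $\A^1$ \cite{CR}. In positive characteristic such a family may be inseparable, and then it gives no control of the logarithmic Kodaira dimension. We show that a separable family always exists (see Definition 2 for the terminology).

\begin{thm}\label{uniruled}
Over any field, a smooth $\A^1$-connected variety of positive dimension is separably $\A^1$-uniruled.
\end{thm}

The second main ingredient is a characterization of the plane that does not mention homotopy theory.

\begin{thm}\label{char}
Let $k$ be any field and let $X$ be a smooth, geometrically connected affine surface over $k$. Then $X\cong\A^2_k$ if and only if the following three conditions hold.
\begin{enumerate}[\rm (i)]
\item $\mathcal O(X_{\kb})^*=\kb^{\,*}$.
\item $\Pic(X_L)=0$ for every algebraic extension $L$ of $k$.
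\item $X$ is separably $\A^1$-uniruled.
\end{enumerate}
\end{thm}

Over perfect fields, Theorem \ref{char} follows quickly from the work of Fujita, Miyanishi, Sugie, Russell and Kambayashi recalled in Section 2. The new case is that of imperfect fields. There the closest result known to us is due to Saha \cite{Sa}: a factorial form of $\A^2$ with a rational point and a nontrivial $\mathbb G_a$-action is trivial. In our situation no group action is given, and we work with the family of lines alone. Separability cannot be dropped from (iii), as Example 1 shows.

\subsection*{Organization of the article}
Section 2 derives necessary conditions for $\A^1$-contractibility. It contains the proof of Theorem \ref{uniruled} and the study of the curve at infinity. Section 3 treats purely inseparable forms of the plane. In Section 4 we prove Theorems \ref{main} and \ref{char}, apply them to families, and give the example.

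\section{Necessary conditions for $\A^1$-contractibility}

\subsection{Preliminary results.}
A Nisnevich sheaf of sets $F$ on $Sm_k$ is \emph{$\A^1$-invariant} if $F(U)\to F(U\times\A^1)$ is bijective for all $U$. Such a sheaf is $\A^1$-local. We use the following standard consequences of \cite{MV}. Part (b) follows from the base change functors and from the representability of units, Picard groups and $K$-theory.

\begin{lem}\label{MVfacts}
Let $X\in Sm_k$.
\begin{enumerate}[\rm (a)]
\item If $X$ is $\A^1$-connected, every morphism from $X$ to an $\A^1$-invariant Nisnevich sheaf of sets factors through $\Spec k$.
\item If $X$ is $\A^1$-contractible, then so is $X_L$ over $L$, for every field extension $L$ of $k$. In particular $X_L$ is connected and $\A^1$-connected, $\mathcal O(X_L)^*=L^*$, $\Pic(X_L)=0$ and $K_1(X_L)=K_1(L)$.
\end{enumerate}
\end{lem}

Let $k$ be algebraically closed, and let $X=V\setminus D$, where $V$ is smooth and projective and $D$ is a simple normal crossing divisor. We write $\overline\kappa(X)=-\infty$ if $H^0(V,m(K_V+D))=0$ for all $m\geqslant1$.

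The next theorem combines two results. Russell \cite{Ru} proved in all characteristics that a smooth rational affine surface with $\overline\kappa=-\infty$ contains a cylinder, extending \cite{Fu1,MS}. Miyanishi \cite{Mi} proved that a factorial affine surface with trivial units and a cylinder is the plane.

\begin{thm}\label{russell}
Let $k$ be algebraically closed and let $X$ be a smooth rational affine surface over $k$. If $\overline\kappa(X)=-\infty$, $\Pic(X)=0$ and $\mathcal O(X)^*=k^*$, then $X\cong\A^2_k$.
\end{thm}

\begin{thm}[Kambayashi \cite{Ka}]\label{kamb}
If $A$ is a $k$-algebra with $A\otimes_kk_s=k_s^{[2]}$, then $A=k^{[2]}$.
\end{thm}

\subsection{Separable families of affine lines.}

\noindent{\bf Definition 2.}
Let $X$ and $U$ be connected smooth $k$-schemes. A morphism $U\to X$ is \emph{submersive} if it is smooth at some point, that is, if its differential is surjective at some point. We call $X$ \emph{separably $\A^1$-uniruled} if there are a connected smooth $U$ and a submersive morphism
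\[
\gamma:U\times\A^1\longrightarrow X,\qquad \A^1=\Spec k[t],
\]
such that $d\gamma(\partial/\partial t)$ is not identically zero.

\medskip
Both conditions on $\gamma$ hold on a dense open set. Hence the property passes to $X_L$ whenever $X_L$ is connected. Two further observations will be used.
\begin{enumerate}[(S1)]
\item If $g\circ h$ is submersive, then so is $g$.
\item If $g$ is submersive and $h$ is smooth, then $g\circ h$ is submersive.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{uniruled}]
Let $X$ be $\A^1$-connected of positive dimension. For connected $U\in Sm_k$ put
\[
F(U)=\{\text{submersive morphisms }U\to X\}\sqcup\{*\},
\]
and for general $U$ take the product over the connected components. Along $h:U'\to U$, a submersive $g$ restricts to $g\circ h$ if this is submersive, and to $*$ otherwise. The element $*$ restricts to $*$. By (S1), $F$ is a presheaf, and sending all non-submersive morphisms to $*$ defines a morphism of presheaves $X\to F$.

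We check that $F$ is a sheaf. Let $\{U_i\to U\}$ be an \'etale covering with $U$ and all $U_i$ connected, and let $s_i\in F(U_i)$ be compatible. Since $U$ is irreducible, each $U_i\times_UU_j$ is nonempty. By (S2), either every $s_i$ is $*$, or every $s_i$ is a submersive morphism. In the first case $*$ is the unique gluing, again by (S2). In the second case the $s_i$ agree as morphisms on the overlaps. They glue to a unique morphism $U\to X$, which is submersive by (S1).

Suppose that every submersive morphism $U\times\A^1\to X$ factors through $U$. Then $F$ is $\A^1$-invariant by (S1) and (S2). By Lemma \ref{MVfacts}(a), the morphism $X\to F$ factors through $\Spec k$. But $F(\Spec k)=\{*\}$ because $\dim X>0$, whereas the identity of $X$ is submersive. This is a contradiction.

So there is a submersive $\gamma:U\times\A^1\to X$ that does not factor through $U$. Put $E=k(U)$. Then $\gamma$ embeds $k(X)$ in $E(t)$, and the image is not contained in $E$, since $X$ is separated. In characteristic zero this finishes the proof.

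In characteristic $p$, let $q$ be the largest power of $p$ with $k(X)\subset E(t^q)$. The map $\phi:(u,t)\mapsto(u,t^q)$ is a finite homeomorphism of the normal scheme $U\times\A^1$ onto itself. Therefore $\gamma=\gamma'\circ\phi$ for a morphism $\gamma'$, which is submersive by (S1). The kernel of $\partial/\partial t$ on $E(t)$ is $E(t^p)$, so the maximality of $q$ gives $d\gamma'(\partial/\partial t)\neq0$.
\end{proof}

Fix $\gamma$ as in Definition 2 and put $E=k(U)$. We attach to $\gamma$ a degree on functions and forms. For functions, degrees obtained from an embedding in a polynomial ring are a familiar tool in cancellation problems, see \cite{CML}.

Let $\epsilon_1,\dots,\epsilon_s$ be a basis of $\Omega_{E/k}$, and let $\epsilon_0=dt/t$. The wedge products of $\epsilon_0,\dots,\epsilon_s$ form a basis of $\Omega^\bullet_{E(t)/k}$. For a rational form $\eta$ on $X$, let $\deg\eta$ be the largest $t$-degree of a coefficient of $\gamma^*\eta$ in this basis. We define the degree of a pluricanonical form in the same way, using tensor products of basis elements. Since $\gamma$ is submersive, the map
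\[
\Omega^\bullet_{k(X)/k}\otimes_{k(X)}E(t)\longrightarrow\Omega^\bullet_{E(t)/k}
\]
is injective. Thus only the zero form has degree $-\infty$.

\begin{lem}\label{degree}
Let $g$ be a rational function and let $\eta,\eta'$ be rational forms on $X$.
\begin{enumerate}[\rm (a)]
\item We have
\begin{align*}
\deg(g\eta)&=\deg g+\deg\eta, & \deg(\eta+\eta')&\leqslant\max(\deg\eta,\deg\eta'),\\
\deg dg&\leqslant\deg g, & \deg(\eta\wedge\eta')&\leqslant\deg\eta+\deg\eta'.
\end{align*}
\item A nonzero regular function or regular form on $X$ has degree at least $0$.
\item A nonzero regular section of $\omega_X^{\otimes m}$ has degree at least $m$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Only the inequality for $dg$ needs comment. For a polynomial $\sum a_it^i$ it follows from
\[
d\Big(\sum a_it^i\Big)=\sum t^i\,da_i+\Big(\sum ia_it^i\Big)\epsilon_0 .
\]
For a quotient of polynomials, take logarithmic differentials.

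(b) The pullback is regular on $\Spec E[t]$ and $dt=t\epsilon_0$, so all coefficients are polynomials.

(c) Write the section as $g\,\omega^{\otimes m}$ with $\omega$ a rational form of top degree. The contraction of $\omega$ with the nonzero vector $d\gamma(\partial/\partial t)$ is nonzero, and so is its pullback. Hence $\gamma^*\omega$ has a nonzero coefficient $a$ on some basis element $\epsilon_0\wedge\epsilon_I$. The coefficient of $(\epsilon_0\wedge\epsilon_I)^{\otimes m}$ in the pullback of the section is $ga^m$. By regularity, this is a polynomial divisible by $t^m$.
\end{proof}

\begin{cor}\label{kappa}
Let $k$ be algebraically closed and let $X=V\setminus D$ as above. If $X$ is separably $\A^1$-uniruled, then $\overline\kappa(X)=-\infty$. If moreover $X$ is a surface with $\Pic(X)=0$, then $X$ is rational.
\end{cor}

\begin{proof}
The valuation $-\deg$ has a center on $V$. Choose a closed point in the closure of this center, and local parameters $z_1,\dots,z_n$ there adapted to $D$. A section of $m(K_V+D)$ has the form
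\[
g\Big(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}\Big)^{\otimes m}
\]
with $g$ regular at that point. It has degree at most $0$ by Lemma \ref{degree}(a), so it vanishes by Lemma \ref{degree}(c).

Now let $X$ be a surface with $\Pic(X)=0$. All plurigenera of $V$ vanish. In particular $H^2(V,\mathcal O_V)=0$, so $\Pic^0_V$ is an abelian variety of dimension $h^1(\mathcal O_V)$. The components of $D$ generate $\Pic(V)$. The divisible group $\Pic^0_V(k)$ is therefore finitely generated, hence zero, and $h^1(\mathcal O_V)=0$. By Castelnuovo's criterion, which holds in every characteristic \cite{Za}, $V$ is rational.
\end{proof}

\subsection{The curve at infinity.}
The next statement is also proved in \cite[Proposition 3.13]{DMO}, following Fujita \cite{Fu2}. We give a short proof in which the components of the boundary are counted by a localization sequence, in the manner of \cite{Gh}. Its last paragraph is Fujita's argument.

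\begin{prop}\label{affine}
A smooth $\A^1$-contractible surface $X$ over any field is affine.
\end{prop}

\begin{proof}
Affineness can be checked over $\kb$, so we assume $k=\kb$. Write $X=V\setminus D$ with $V$ smooth projective and $D=\sum D_i$ a simple normal crossing divisor. Since $\Pic(X)=0$, the $D_i$ generate $\Pic(V)$, and in particular $D\neq0$. By Theorem \ref{uniruled} and Corollary \ref{kappa}, $V$ is rational.

Consider the exact sequence
\[
K_1(V)\longrightarrow K_1(X)\longrightarrow G_0(D)\longrightarrow K_0(V).
\]
The first map is onto because $K_1(X)=K_1(k)$. Hence the last map is injective. Any two closed points of $V$ are joined by a chain of rational curves, so they have the same class in $K_0(V)$. Points on different connected components of $D$ have different classes in $G_0(D)$, as one sees by taking Euler characteristics on one component. Therefore $D$ is connected.

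Let $H$ be an ample divisor written as a combination of the $D_i$. As $H^2>0$, the largest eigenvalue of the matrix $(D_i\cdot D_j)$ is positive. This matrix is irreducible and its off-diagonal entries are nonnegative. By the Perron--Frobenius theorem, that eigenvalue has an eigenvector with positive entries. Approximating it, we find $N=\sum n_iD_i$ with integers $n_i>0$ and $N\cdot D_i>0$ for all $i$. Any other curve $C$ meets $D$ because $H\cdot C>0$, so $N\cdot C>0$ as well. By Nakai's criterion $N$ is ample, and $X$ is affine.
\end{proof}

\section{Purely inseparable forms of the plane}

In this section $k$ is separably closed of characteristic $p>0$, and $k'=k(\theta)$ with $\theta^p\in k$ and $\theta\notin k$. We fix a smooth affine surface $X=\Spec A$ over $k$ such that
\begin{equation}\label{hyp}
B:=A\otimes_kk'=k'^{[2]},\qquad \Pic(A)=0,\qquad X\text{ is separably $\A^1$-uniruled}.
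\end{equation}
Our aim is to prove that $A=k^{[2]}$. Let $\delta$ be the derivation $\mathrm{id}\otimes d/d\theta$ of $B$. Its kernel is $A$. Put $\overline B=A\otimes_k\kb$.

Fix $\gamma$ as in Definition 2. As $k$ is separably closed, $U$ is geometrically integral. So $E'=E\otimes_kk'$ and $\overline E=E\otimes_k\kb$ are fields, and $E'\cap\kb=k'$. The base changes of $\gamma$ define degrees on $B$ and $\overline B$, to which Lemma \ref{degree} applies.

Write $A_{\leqslant l}$ for the space of elements of degree at most $l$. It is the kernel of the $k$-linear map $A\to E[t]/E[t]_{\leqslant l}$. Consequently
\begin{equation}\label{stable}
B_{\leqslant l}=A_{\leqslant l}\otimes_kk',\qquad
\overline B_{\leqslant l}=B_{\leqslant l}\otimes_{k'}\kb,\qquad
\delta(B_{\leqslant l})\subset B_{\leqslant l}.
\end{equation}
Given coordinates $x,y$ of $B$, we denote partial derivatives by subscripts.

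\subsection{Criteria for descent.}

\begin{lem}\label{div}
If $B=k'[x,y]$, then $(\delta x)_x+(\delta y)_y\in k'$.
\end{lem}

\begin{proof}
Since $\Pic(A)=0$, the module $\Omega^2_{A/k}$ has a generator. Over $k'$ it equals $c_0\,dx\wedge dy$ with $c_0\in B^*=k'^*$. The operator $\mathrm{id}\otimes d/d\theta$ on $\Omega^\bullet_{A/k}\otimes_kk'=\Omega^\bullet_{B/k'}$ is a derivation. It extends $\delta$, commutes with $d$ and kills the generator. Hence $(\delta x)_x+(\delta y)_y=-\delta(c_0)/c_0$.
\end{proof}

\begin{lem}\label{weights}
Let $B=k'[x,y]$ and let $w$ be a weighted degree in $x,y$ with positive integer weights. If $w(\delta x)\leqslant w(x)$ and $w(\delta y)\leqslant w(y)$, then $A=k^{[2]}$.
\end{lem}

\begin{proof}
A $\delta$-stable $k'$-subspace $M$ of $B$ equals $(M\cap A)\otimes_kk'$. Indeed, if $\sum_{j\leqslant l}a_j\theta^j\in M$ with $a_j\in A$ and $l<p$, then applying $\delta^l$ gives $a_l\in M$, and we conclude by induction on $l$.

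By the Leibniz rule, $\delta$ preserves the filtration defined by $w$. So this filtration comes from one on $A$, and the associated graded ring $R$ satisfies $R\otimes_kk'=k'[x,y]$. Then $R_0=k$ and $\dim_kR_+/R_+^2=2$. Thus $R$, and hence $A$, is generated by two elements. Since $A$ is a domain of dimension two, $A=k^{[2]}$.
\end{proof}

\begin{lem}\label{zero}
If $B=k'[x,y]$ and $\deg x=0$, then $A=k^{[2]}$.
\end{lem}

\begin{proof}
We have $\deg y>0$, since $d\gamma(\partial/\partial t)\neq0$. Nonzero elements of $k'[x]$ have degree $0$. So the degree of any element of $B$ is $\deg y$ times its degree in $y$, and $A_0:=A_{\leqslant0}$ satisfies $A_0\otimes_kk'=k'[x]$.

The ring $A_0$ is factorially closed in the factorial ring $A$, so it is factorial. It is smooth over the separably closed field $k$, so it has a $k$-point. Let $x_1$ generate the corresponding maximal ideal. Then $k'[x]/(x_1)=k'$, so $x_1$ is linear in $x$. Replacing $x$ by $x_1$, we may assume $\delta x=0$.

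By \eqref{stable}, $\delta y=g(x)y+h(x)$, and $g\in k'$ by Lemma \ref{div}. Now apply Lemma \ref{weights} with $w(x)=1$ and $w(y)$ large.
\end{proof}

\subsection{A degree inequality.}
We need a characteristic-free substitute for the inequality of Shestakov and Umirbaev \cite{SU}. Repeated differentiation loses information in characteristic $p$, so we use blow-ups. The first lemma is a form of the usual inversion of adjunction estimate on a smooth surface. We write $v=-\deg$.

\begin{lem}\label{local}
Let $\pi,u$ generate the fraction field of $\overline B$ over $\kb$, with $v(\pi)>0$ and $v(u)>0$. Put $\lambda=v\big(\frac{d\pi}{\pi}\wedge du\big)$. Let $G\in\kb[\pi,u]$ be such that $G(0,u)$ vanishes to finite order $r$ at $u=0$. Then $v(G)\leqslant r\lambda$.
\end{lem}

\begin{proof}
By Lemma \ref{degree}(a), $\lambda\geqslant v(u)>0$. We use induction on $v(G)$. If $r=0$, then $v(G)=0$. Otherwise let $\mu$ be the multiplicity of $G$ at the origin, so that $1\leqslant\mu\leqslant r$.

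Suppose first that $v(u)<v(\pi)$. Put $\pi=u\pi_1$ and $G=u^\mu G_1(\pi_1,u)$. Then $G_1(0,u)$ vanishes to order $r-\mu$, and $\frac{d\pi_1}{\pi_1}\wedge du=\frac{d\pi}{\pi}\wedge du$. By induction,
\[
v(G)\leqslant\mu\,v(u)+(r-\mu)\lambda\leqslant r\lambda .
\]

Suppose next that $v(u)\geqslant v(\pi)$. Put $u=\pi u_1$ and $G=\pi^\mu G_1(\pi,u_1)$. Then $G_1(0,u_1)$ is a nonzero polynomial of degree at most $\mu$. Moreover
\[
\lambda=v(\pi)+\lambda_1,\qquad\text{where }\ \lambda_1=v\Big(\frac{d\pi}{\pi}\wedge du_1\Big)\geqslant v(u_1)\geqslant0 .
\]
Let $c_1\in\overline E$ be the value of $\gamma^*u_1$ at $t=\infty$. If $G_1(0,c_1)\neq0$, then $v(G_1)=0$. Otherwise $c_1\in\kb$ is a root of multiplicity at most $\mu$, and induction applied to $\pi$ and $u_1-c_1$ gives $v(G_1)\leqslant\mu\lambda_1$. In both cases $v(G)\leqslant\mu\,v(\pi)+\mu\lambda_1\leqslant r\lambda$.
\end{proof}

Let $B=k'[x,y]$, where $x$ and $y$ have positive degree. Write
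\[
\deg x=ne,\qquad\deg y=me,\qquad\gcd(m,n)=1 .
\]
Let $w$ be the weighted degree with $w(x)=n$ and $w(y)=m$. Denote by $g^+$ the component of highest weight of a nonzero $g\in\overline B$. Let $c\in E'^*$ be the value of $\gamma^*(y^n/x^m)$ at $t=\infty$.

Always $\deg g\leqslant e\,w(g)$. Over $\kb$, the form $g^+$ is a monomial times a product of binomials $y^n-c_ix^m$. So the inequality is strict exactly when $c\in\kb$ and
\[
f:=y^n-cx^m
\]
divides $g^+$. In that case $c\in E'\cap\kb=k'$.

\begin{prop}\label{ineq}
Suppose $c\in k'$. Let $g\in\overline B$ and $g^+=f^rh$, where $r\geqslant1$ and $f\nmid h$. Then
\[
\deg g>e\big(r(mn-m-n)+w(h)\big).
\]
\end{prop}

\begin{proof}
Choose integers $i,j$ with $ni+mj=1$, and put
\[
\pi=x^{-i}y^{-j},\qquad s=y^nx^{-m},\qquad u=s-c .
\]
Then $x=\pi^{-n}s^{-j}$ and $y=\pi^{-m}s^{i}$. Also $v(\pi)=e$, $v(s)=0$ and $v(u)>0$. We have
\[
dx\wedge dy=\pm\frac{xy}{s}\,\frac{d\pi}{\pi}\wedge du ,
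\]
so Lemma \ref{degree}(c) gives $\lambda\leqslant e(m+n)-1$.

For large $N$, the function $G=s^N\pi^{w(g)}g$ is a polynomial in $\pi,u$. Its restriction $G(0,u)=s^N\pi^{w(g)}g^+$ vanishes to order $r$ at $u=0$. By Lemma \ref{local},
\[
\deg g=e\,w(g)-v(G)\geqslant e\big(rmn+w(h)\big)-r\big(e(m+n)-1\big).\qedhere
\]
\end{proof}

\subsection{Triviality of the form.}

\begin{thm}\label{descent}
Under the hypotheses \eqref{hyp}, $A=k^{[2]}$.
\end{thm}

\begin{proof}
Suppose $A\neq k^{[2]}$. Choose coordinates $x,y$ of $B$ with $\deg x\leqslant\deg y$ and with $\deg x+\deg y$ minimal. Both degrees are positive by Lemma \ref{zero}, and we use the notation of the previous subsection. We shall show that $dx$ or $dy$ has negative degree, which contradicts Lemma \ref{degree}(b).

\smallskip
\noindent{\it Step 1: the possible shapes of $\delta x$ and $\delta y$.}
By \eqref{stable}, $\deg\delta x\leqslant ne$ and $\deg\delta y\leqslant me$. By Lemma \ref{weights}, $w(\delta x)>n$ or $w(\delta y)>m$. So some element $g$ has $\deg g<e\,w(g)$, and therefore $c\in k'$. If $n=1$, the coordinate $y-cx^m$ has smaller degree than $y$, contrary to minimality. Hence $2\leqslant n<m$.

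Let $g\in\overline B_{\leqslant me}$ have weight greater than $m$. Then $g^+=f^rh$ with $r\geqslant1$ and $f\nmid h$, and Proposition \ref{ineq} gives
\[
r(mn-m-n)+w(h)<m .
\]
This is impossible for $n\geqslant3$, since then $mn-m-n\geqslant2m-3>m$. For $n=2$ it forces $h$ to be constant, and either $r=1$, or $r=2$ and $m=3$. In the same way, an element of $\overline B_{\leqslant ne}$ of weight greater than $n$ exists only if $n=2$ and $m=3$, and its top form is a scalar multiple of $f$.

Thus $n=2$, $m$ is odd, and $f=y^2-cx^m$. One of the following holds for $\delta x$:
\begin{enumerate}
\item[(X0)] $\delta x\in k'+k'x$;
\item[(X1)] $m=3$ and $(\delta x)^+\in k'^*f$.
\end{enumerate}
One of the following holds for $\delta y$:
\begin{enumerate}
\item[(Y0)] $w(\delta y)\leqslant m$, so that $(\delta y)_y\in k'$;
\item[(Y1)] $(\delta y)^+\in k'^*f$;
\item[(Y2)] $m=3$ and $(\delta y)^+\in k'^*f^2$.
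\end{enumerate}
Conditions (X0) and (Y0) do not both hold.

\smallskip
\noindent{\it Step 2: $p$ is odd.}
In case (X1) we complete the square. That is, we replace $y$ by $y+\kappa x+\kappa_0$, with $\kappa,\kappa_0\in k'$, so that
\[
\delta x=\alpha y^2+g_0(x),\qquad\alpha\in k'^* .
\]
This changes neither $\deg y$, nor $w$, nor $c$, so Step 1 applies to the new coordinates.

In both cases (X0) and (X1) we now have $(\delta x)_x\in k'[x]$. By Lemma \ref{div}, $(\delta y)_y\in k'[x]$. As $p$ is odd, this excludes (Y1) and (Y2). So (Y0) and (X1) hold, and Lemma \ref{div} shows that $g_0'$ is constant. Then
\[
2\alpha y\,dy=d(\delta x)-g_0'\,dx
\]
has degree at most $2e$. Since $\deg y=3e$, we get $\deg dy<0$.

\smallskip
\noindent{\it Step 3: $p=2$.}
We first note that
\begin{equation}\label{claim}
\text{there is no $g\in B_{\leqslant me}$ with $g^+\in k'^*f$ and $g_y\in k'$.}
\end{equation}
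Indeed, such a $g$ has the form $\alpha y^2+\beta y+g_0(x)$, where $\alpha,\beta\in k'$ and $g_0$ is a polynomial of odd degree $m$. So $\deg g_0'(x)=2(m-1)e$, while $g_0'(x)\,dx=dg-\beta\,dy$ has degree at most $me$. This gives $\deg dx\leqslant(2-m)e<0$.

Suppose (Y2) does not hold. In case (X1), the polynomial $(\delta x)_x$ has weight $4$ and $(\delta y)_y$ has weight at most $3$, contradicting Lemma \ref{div}. So (X0) and (Y1) hold. Then $(\delta y)_y\in k'$ by Lemma \ref{div}, and $g=\delta y$ contradicts \eqref{claim}.

Hence (Y2) holds and $m=3$. By Step 1, every element of $B_{\leqslant3e}$ has weight at most $12$. We claim that
\begin{equation}\label{nosix}
\text{no element of $\overline B_{\leqslant3e}$ has weight $6$.}
\end{equation}
Otherwise, expanding such an element in a basis of $\kb$ over $k'$ and using \eqref{stable}, we find $g\in B_{\leqslant3e}$ of weight $6$. By Step 1, $g^+\in k'^*f$. Thus $g_y=ax+b$ with $a,b\in k'$, and $a\neq0$ by \eqref{claim}. Now
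\[
\delta g=g_y\,\delta y+g_x\,\delta x+g^\delta,
\]
where $g^\delta$ is obtained by applying $\delta$ to the coefficients of $g$. The first term has weight $14$, and the other two have weight at most $10$. This is impossible because $\delta g\in B_{\leqslant3e}$. So \eqref{nosix} holds.

In particular (X1) fails, so (X0) holds. Put $P=\delta y$. By Lemma \ref{div}, $P_y$ is a constant $\beta$. Hence $y$ is the only monomial with odd exponent of $y$ that can occur in $P$. The top form of $P$ is a multiple of $f^2=y^4+c^2x^6$. So the only monomials with odd exponent of $x$ that can occur in $P$ are $x$, $x^3$, $xy^2$ and $x^5$. Therefore $P_x$ is a linear combination of $1$, $x^2$, $y^2$ and $x^4$, whose degrees $0$, $4e$, $6e$ and $8e$ are distinct.

If $P_x$ is not constant, then $\deg P_x\geqslant4e$. But $P_x\,dx=dP-\beta\,dy$ has degree at most $3e$, so $\deg dx<0$.

If $P_x$ is a constant $\beta'$, then both partial derivatives of $P-\beta y-\beta'x$ vanish. So this polynomial equals $g^2$ for some $g\in\overline B$. Then $w(g)=6$ and $2\deg g\leqslant3e$, contradicting \eqref{nosix}.
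\end{proof}

\section{Characterization of the affine plane and applications}

\begin{proof}[Proof of Theorem \ref{char}]
The plane satisfies (i)--(iii). Conversely, assume (i)--(iii). These conditions pass to algebraic extensions of $k$. By Corollary \ref{kappa}, $X_{\kb}$ is rational and $\overline\kappa(X_{\kb})=-\infty$. Hence $X_{\kb}\cong\A^2_{\kb}$ by Theorem \ref{russell}.

By Theorem \ref{kamb}, we may replace $k$ by $k_s$. If $k$ is now algebraically closed, we are done. Otherwise the isomorphism is defined over a finite purely inseparable extension $k_l$. Choose a tower
\[
k=k_0\subset k_1\subset\dots\subset k_l
\]
of extensions of degree $p$. Every $k_i$ is separably closed. If $X_{k_{i+1}}\cong\A^2_{k_{i+1}}$, then $X_{k_i}$ satisfies \eqref{hyp}, and Theorem \ref{descent} gives $X_{k_i}\cong\A^2_{k_i}$. Descending induction on $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
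Let $X$ be a smooth $\A^1$-contractible surface. It is affine by Proposition \ref{affine}. By Lemma \ref{MVfacts}(b), it is geometrically connected and satisfies (i) and (ii) of Theorem \ref{char}. It satisfies (iii) by Theorem \ref{uniruled}.
\end{proof}

Theorem \ref{main} contains the cancellation theorem for the plane over an arbitrary field, due in this generality to Bhatwadekar and Gupta \cite{BG}. Since it applies to every residue field, it also settles the relative form of Question 1 studied in \cite{DMO}, with no restriction on residue characteristics.

\begin{cor}\label{family}
Let $S$ be a Noetherian scheme of finite dimension, and let $X\to S$ be smooth, separated, of finite type and of relative dimension two. If $X$ is $\A^1$-contractible over $S$, then every fiber is an affine plane over the residue field.

If $S=\Spec R$ is regular and $X=\Spec A$, the following are equivalent.
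\begin{enumerate}[\rm (a)]
\item $X$ is $\A^1$-contractible over $S$.
\item $A\otimes_Rk(\mathfrak p)=k(\mathfrak p)^{[2]}$ for every prime ideal $\mathfrak p$ of $R$.
\item $A^{[n]}\cong\operatorname{Sym}_R(P)^{[n]}$ as $R$-algebras, for some $n\geqslant0$ and some projective $R$-module $P$ of rank two.
\end{enumerate}
\end{cor}

\begin{proof}
Contractibility is preserved by base change, so the first assertion and (a)$\Rightarrow$(b) follow from Theorem \ref{main}. The implication (b)$\Rightarrow$(c) is Asanuma's theorem that an affine space fibration over a regular ring is stably a symmetric algebra \cite[Corollary 3.5]{As}. Finally (c)$\Rightarrow$(a), because vector bundle projections are $\A^1$-weak equivalences.
\end{proof}

The following surface shows that units, Picard groups, rational points and inseparable families of lines together do not detect the plane. It realizes case (Y1) in the proof of Theorem \ref{descent}. For other nontrivial factorial forms, see \cite{Sa}.

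\medskip
\noindent{\bf Example 1.}
Let $k$ have characteristic $2$, let $a\in k$ be a nonsquare, and consider
\[
X=\{u^2+u+az^2+x^3=0\}\subset\A^3_k .
\]
The origin is a rational point of $X$. Over $k'=k(\sqrt a)$, put $y=u+\sqrt a\,z$. The equation becomes $u=y^2+x^3$, so $X_{k'}=\Spec k'[x,y]$. In particular $X$ is smooth and is dominated by the cylinder $\A^1_{k'}\times_k\A^1_k$.

We check that $\Pic(X_L)=0$ for every extension $L$ of $k$. This is clear if $a$ is a square in $L$, so assume that it is not. The closed fibers of $x:X_L\to\A^1_L$ are integral and principal. The generic fiber is a smooth conic over $L(x)$ with one point of degree two removed. This conic has no rational point, because for $u,z\in L(x)$ the $x$-degree of $u^2+u+az^2$ is even whenever it is positive. So the removed point generates the Picard group of the conic, and $\Pic(X_L)=0$.

However, $X$ is not separably $\A^1$-uniruled. Given $\gamma$ as in Definition 2, put $N=\max(\deg u,\deg z)$. Then $N>0$, since otherwise $\gamma$ would not depend on $t$. As $E$ is separable over $k$, the element $a$ is not a square in $E$, and so $3\deg x=2N$. From $du=x^2\,dx$ we obtain
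\[
\deg dx\leqslant N-\tfrac43N<0,
\]
contradicting Lemma \ref{degree}(b). By Theorem \ref{uniruled}, $X$ is not even $\A^1$-connected. \qed

\end{document}
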